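\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1:} \emph{#2}\quad}

\begin{document}

\title{On van Dantzig's theorem for compact loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct infinite simple compact totally disconnected loops
that have no proper open subloops.
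In particular, a Boolean loop need not be profinite.
\end{abstract}

\section*{Introduction}

This note answers, in the negative, the question whether every compact
totally disconnected loop is profinite.
For groups this is van Dantzig's theorem \cite{vD},
and Numakura \cite{Nu} extended it to semigroups.
The theory of topological loops goes back to Hofmann \cite{Ho},
and the question for loops is the subject of
Herfort and Plaumann \cite{HP}.\footnote{The attribution to \cite{HP} is
from memory. No proof below depends on it.}
To our knowledge it has remained open.

We fix some terminology first.
A space is \textbf{Boolean} if it is compact, Hausdorff and totally
disconnected.
A \textbf{loop} is a set with a multiplication and an identity element $e$
in which all translations $L_x\colon y\mapsto xy$ and
$R_x\colon y\mapsto yx$ are bijective.
We write $x\backslash y=L_x^{-1}(y)$ and $y/x=R_x^{-1}(y)$.
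A \textbf{Boolean loop} is a loop on a Boolean space whose three operations
are continuous.
It is \textbf{profinite} if it is an inverse limit of finite discrete loops.
A nontrivial loop is \textbf{simple} if every homomorphism from it to a loop,
continuous or not, is injective or trivial.

It is well known that general algebras on Boolean spaces need not be
profinite; see \cite{SZ} for examples and \cite{AGK} for criteria.
The standard source of examples is the shift $\sigma$ of $\F_2^{\Z}$,
which also yields the quasigroup $x*y=\sigma(x)+y$.
That quasigroup has no identity element,
and the loops isotopic to it are groups.
A small modification does give a loop that is not profinite
(Example~\ref{Bol example}), but this loop still has an open profinite
subgroup.
So the real question is whether a Boolean loop must have small open subloops,
or any proper open subloop at all.

It need not. We prove the following.
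\begin{itemize}
\item There is a simple loop on the Cantor space whose only closed subloops
are $\{e\}$ and itself (Corollary~\ref{monster}).
\item Every metrizable Boolean loop is a closed subloop of a simple Boolean
loop without proper open subloops.
The same holds within the class of Steiner loops, which are commutative
and in which any two elements generate a group of order at most $4$
(Corollary~\ref{embedding}).
\item For each of the fourteen varieties of loops of Bol--Moufang type
we determine whether its Boolean members are profinite, and whether they have
small open subloops (Corollary~\ref{classification}).
\end{itemize}

The loops we want have no nontrivial finite quotients,
so we approximate them by finite \textbf{tables},
in which a product may have several values.
Each table is refined by a randomly chosen larger one
(Proposition~\ref{refinement}).
The refinement determines all products up to the previous precision,
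so that the inverse limit is a loop.
It also lifts approximate solutions of certain small systems of equations,
and this excludes open subloops and normal subloops.

Compact structures are presented as inverse limits of finite relational
structures by Grundh\"ofer \cite{Gr}, for projective planes,
and by Irwin and Solecki \cite{IS}.
Our probabilistic step is the usual argument for the extension property
of random graphs.

\section{Preliminaries}

Let $X$ be a set.
A subset $\Gamma$ of $X^3$ is \textbf{partially Latin} if each of the three
projections $\Gamma\to X^2$ is injective,
and \textbf{Latin} if each of them is bijective.
The \textbf{graph} of a loop is the Latin set of all triples $(x,y,xy)$.

\begin{Remark}\label{basic}
(a) Let $X$ be a Boolean space and let $e\in X$.
Let $\Gamma$ be a closed Latin subset of $X^3$ that contains $(e,x,x)$ and
$(x,e,x)$ for all $x\in X$.
Then $\Gamma$ is the graph of a Boolean loop with identity $e$.
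Indeed, $\Gamma$ is compact, so its three projections onto $X^2$ are
homeomorphisms.

(b) The \textbf{inversion} of a Boolean loop is the map
$x\mapsto x\backslash e$.
It is a homeomorphism, with inverse $y\mapsto e/y$.
Every subloop is invariant under both maps.

(c) A \textbf{Steiner loop} is a loop that satisfies $xy=yx$ and $x(xy)=y$.
Equivalently, its graph is invariant under all permutations of the
coordinates.
Such a loop satisfies $xx=e$, so its inversion is the identity map.

(d) A Boolean loop \textbf{has small open subloops} if every neighbourhood
of $e$ contains an open subloop.
A profinite loop has this property.
\end{Remark}

We shall need the following standard example of an almost minimal
dynamical system.

\begin{Lemma}\label{almost minimal}
The Cantor space has a homeomorphism with a fixed point
such that the two-sided orbit of every other point is dense.
\end{Lemma}

\begin{proof}
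Define words by $w_0=1$ and $w_{n+1}=w_n0^{3^n}w_n$;
thus $w_n$ has length $3^n$.
Let $X$ be the set of all $x\in\{0,1\}^{\Z}$ such that every finite block of
$x$ occurs in some $w_n$.
It is closed and invariant under the shift.
It contains the zero sequence, which is a fixed point.
It also contains the sequence that vanishes at the negative integers
and begins at $0$ with $w_n$, for every $n$.

For $m\ge n$ the word $w_m$ is a concatenation of copies of $w_n$ and zeros.
Hence, if $x\in X$ and $x_i=1$,
the block of $x$ on $[i-3^n,i+3^n]$ contains $w_n$.
So a nonzero $x\in X$ contains every $w_n$, and its orbit is dense in $X$.

In particular, the zero sequence is not isolated.
A nonzero $x\in X$ is not periodic,
because it has arbitrarily long runs of zeros.
Each of its blocks occurs in it at least twice,
because $w_n$ occurs twice in $w_{n+1}$.
So $x$ is not isolated either, and $X$ is a Cantor space.
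\end{proof}

\section{Tables and their refinements}

\begin{Notation}\label{setup}
In this section and the next we fix the following data:
\begin{itemize}
\item the Cantor space $X=\{0,1\}^{\N}$;
\item a closed nowhere dense subspace $K$ of $X$ that carries the structure
of a Boolean loop, with identity $e$ and graph $\Gamma_K$;
\item a homeomorphism $\iota$ of $X$ that extends the inversion of $K$.
\end{itemize}
The prescribed part of the multiplication on $X$ will be
\[
P=\Gamma_K\cup\{(e,x,x),\ (x,e,x),\ (x,\iota(x),e)\mid x\in X\}.
\]
We also fix a group $\Sigma$ of permutations of the three coordinates.
Either $\Sigma=1$, or else $K$ is a Steiner loop, $\iota=\id$,
and $\Sigma=S_3$.
In both cases $P$ is closed and $\Sigma$-invariant.
\end{Notation}

\begin{Lemma}\label{P}
The set $P$ is partially Latin.
A triple in $P\smallsetminus\Gamma_K$ has one coordinate equal to $e$;
its other two coordinates $x,y$ lie outside $K$ and satisfy
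$y\in\{x,\iota(x),\iota^{-1}(x)\}$.
\end{Lemma}

\begin{proof}
The second assertion holds because $\iota(K)=K$,
and because for $x\in K$ the three triples displayed above lie in $\Gamma_K$.

Suppose two triples of $P$ agree in two coordinates.
If both of these coordinates lie in $K$,
both triples lie in $\Gamma_K$, and so they are equal.
Otherwise both triples lie outside $\Gamma_K$.
The two common coordinates then determine the position of $e$.
This position, together with one coordinate outside $K$,
determines the triple.
\end{proof}

A \textbf{cell of depth $d$} is a subset of $X$ obtained by prescribing the
first $d$ digits.
Let $A_d$ be the set of these $2^d$ cells,
and let $[x]_d$ be the one that contains $x$.
We apply $[\,\cdot\,]_d$ to triples coordinatewise.

A \textbf{slot} over a set $A$ is a triple with one entry $*$ and two entries
in $A$.
A triple in $A^3$ has three \textbf{faces},
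namely the slots obtained by replacing one of its entries by $*$.
The group $\Sigma$ acts on triples and on slots.

\begin{Definition}\label{table}
A \textbf{table of depth $d$} is a $\Sigma$-invariant set
$T\subseteq A_d^3$ such that
\begin{itemize}
\item[(a)] $[t]_d\in T$ for every $t\in P$; and
\item[(b)] every slot over $A_d$ is a face of some member of $T$.
\end{itemize}
\end{Definition}

The systems of equations that we want to lift are of the following kind.

\begin{Definition}\label{configuration}
A \textbf{configuration} consists of a set $V$ of at most seven vertices,
some of which are \textbf{marked}, and a set of \textbf{edges}.
An edge is an ordered triple of distinct vertices. We require that
\begin{itemize}
\item[(a)] two distinct edges have at most one vertex in common; and
\item[(b)] no edge contains two marked vertices,
and edges through distinct marked vertices are disjoint.
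\end{itemize}
For $T\subseteq A^3$, a \textbf{realization in $T$} is a map $V\to A$,
not necessarily injective, that takes every edge into $T$.
\end{Definition}

\begin{Proposition}\label{refinement}
Let $T$ be a table of depth $d$.
There are $d'>d$ and a table $T'$ of depth $d'$ with the following
properties, where $\pi\colon A_{d'}\to A_d$ is the natural map.
\begin{itemize}
\item[(a)] We have $\pi(T')\subseteq T$,
and two members of $T'$ with a common face have the same image under $\pi$.
\item[(b)] If $z\in[e]_d$, then $([e]_{d'},[e]_{d'},[z]_{d'})\in T'$.
\item[(c)] Let $\alpha$ be a realization of a configuration in $T$.
For each marked vertex $v$ let $\beta(v)\in A_{d'}$ be given,
with $\pi(\beta(v))=\alpha(v)$ and $e\notin\beta(v)$.
Then $\beta$ extends to a realization in $T'$ such that
$\pi\circ\beta=\alpha$.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $A=A_d$. We divide the proof into four parts.

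\step{Part A}{Choice of the depth.}
As $K$ is closed and nowhere dense, there is $d''\ge d$ such that every
$a\in A$ contains at least $19$ cells of depth $d''$ disjoint from $K$.
For all sufficiently large $d'>d''$ the following two statements hold,
with $B=A_{d'}$.
\begin{itemize}
\item[(1)] For each $c\in B$, each of the sets
$c$, $\iota(c)$, $\iota^{-1}(c)$ lies in a single cell of depth $d''$.
\item[(2)] If $t,t'\in P$ and $[t]_{d'}$, $[t']_{d'}$ have a common face,
then $[t]_d=[t']_d$.
\end{itemize}
Statement (1) follows from the uniform continuity of $\iota^{\pm1}$.
By Lemma~\ref{P}, each projection $P\to X^2$ is a homeomorphism onto its
compact image.
The uniform continuity of the three inverse maps gives (2).
We shall impose one more lower bound on $d'$ in Part C.

\step{Part B}{A random filling of the slots.}
Call a slot over $B$ \textbf{bound} if it is a face of $[t]_{d'}$ for some
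$t\in P$, and \textbf{free} otherwise.
Both classes of slots are $\Sigma$-invariant.
The triples $(e,x,x)$, $(x,e,x)$ and $(x,\iota(x),e)$ show that
\begin{itemize}
\item[(3)] no entry of a free slot contains $e$;
and if $\Sigma=S_3$, the two cells in a free slot are distinct.
\end{itemize}
In particular, $\Sigma$ acts freely on the free slots.

To each slot $s$ over $B$ we assign a triple $f(s)\in T$
that has $\pi(s)$ as a face.
If $s$ is a face of $[t]_{d'}$ with $t\in P$, put $f(s)=[t]_d$.
This is well defined by (2).
From each $\Sigma$-orbit of free slots take one representative $s$,
and choose $f(s)$ uniformly at random among the members of $T$
with face $\pi(s)$.
There is at least one such member, and there are at most $|A|$.
Make these choices independently,
and put $f(\sigma s)=\sigma f(s)$ for $\sigma\in\Sigma$.
Then $f$ is $\Sigma$-equivariant on all slots.

\step{Part C}{An extension property.}
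Let $\xi$ be a new symbol. A \textbf{request} consists of
\begin{itemize}
\item a cell $a\in A$, and a set $F$ of at most six cells in $B$,
none of which contains $e$;
\item a set $S$ of triples, each with one entry $*$, one entry $\xi$
and one entry in $F$, no two of them in the same $\Sigma$-orbit;
\item for each $s\in S$, a triple $g(s)\in T$ that has as a face
the slot obtained from $s$ by replacing $\xi$ by $a$
and applying $\pi$ to the entry in $F$.
\end{itemize}
Note that $|S|\le36$.
Let $s(b)$ denote the result of substituting $b\in B$ for $\xi$ in $s$.
A \textbf{solution} of the request is a cell $b\in B\smallsetminus F$ such that
$\pi(b)=a$, $e\notin b$, and $f(s(b))=g(s)$ for all $s\in S$.
We claim that, for large $d'$, with positive probability every request
has a solution.

Fix a request. Call $b\in B$ \textbf{good} if $b\subseteq a$ and $b$ is
disjoint from $K$ and from $c\cup\iota(c)\cup\iota^{-1}(c)$
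for every $c\in F$.
By (1), the latter sets meet at most $18$ cells of depth $d''$.
Hence there are at least $2^{d'-d''}$ good cells.
A good cell is not in $F$ and does not contain $e$.

If $b$ is good and $s\in S$, then $s(b)$ is free.
Otherwise some $t\in P$ has one coordinate $y\in b$
and another coordinate $x\in c$, where $c\in F$.
As $y\notin K$ and $x\ne e$, Lemma~\ref{P} gives
$y\in\{x,\iota(x),\iota^{-1}(x)\}$, although $b$ is good.

Moreover, distinct pairs $(s,b)$, with $s\in S$ and $b$ good,
give slots $s(b)$ in distinct $\Sigma$-orbits.
Indeed, good cells are not in $F$,
so $s'(b')=\sigma(s(b))$ forces $b'=b$ and $s'=\sigma s$, whence $s'=s$.

Therefore the events that the various good cells are solutions are
independent, and each has probability at least $|A|^{-36}$.
There are at most $(|B|+1)^6\,|A|\,(|A|+1)^{36}$ requests.
So the probability that some request has no solution is at most
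\[
(2^{d'}+1)^6\,|A|\,(|A|+1)^{36}\,\bigl(1-|A|^{-36}\bigr)^{2^{d'-d''}}.
\]
This tends to $0$ as $d'\to\infty$, which proves the claim.
Fix $d'$ and $f$ for which every request has a solution.

\step{Part D}{The table $T'$.}
Put
\[
T'=\{t\in B^3\mid f(s)=\pi(t)\text{ for each of the three faces $s$ of $t$}\}.
\]
This set is $\Sigma$-invariant, it contains $[t]_{d'}$ for all $t\in P$,
and it satisfies (a).
In particular, every bound slot is a face of a member of $T'$.

Let $s$ be a free slot.
Replace its entry $*$ by $\xi$,
and let $S$ consist of the two faces of the resulting triple
that contain $\xi$.
By (3), they lie in distinct $\Sigma$-orbits,
and the cells in $s$ do not contain $e$.
Let $F$ be the set of these cells,
let $a$ be the entry of $f(s)$ at the position of $\xi$,
and let $g$ have the constant value $f(s)$.
A solution of this request completes $s$ to a member of $T'$.
Thus $T'$ is a table.

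Let $z\in[e]_d$.
The three faces of $([e]_{d'},[e]_{d'},[z]_{d'})$ are bound,
by the points $(e,e,e)$, $(e,z,z)$ and $(z,e,z)$ of $P$.
So $f$ takes the value $([e]_d,[e]_d,[e]_d)$ on each of them.
This proves (b).

To prove (c), we define $\beta$ on the unmarked vertices one at a time.
Call a vertex \emph{lifted} once $\beta$ is defined on it.
We maintain three conditions:
\begin{itemize}
\item[(4)] $\pi(\beta(u))=\alpha(u)$ and $e\notin\beta(u)$,
for every lifted $u$;
\item[(5)] two distinct lifted vertices have the same image only if both are
marked;
\item[(6)] if both vertices in a face $s$ of an edge $\varepsilon$ are lifted,
then $f(\beta(s))=\alpha(\varepsilon)$.
\end{itemize}
They hold at the start, since no edge contains two marked vertices.

Let $w$ be the next vertex.
Put $a=\alpha(w)$, and let $F$ be the set of images of the lifted vertices;
then $|F|\le6$.
Let $u$ be a lifted vertex that lies on an edge $\varepsilon$ with $w$.
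This edge is unique, by Definition~\ref{configuration}(a).
Form $s_u$ from $\varepsilon$ by writing $\beta(u)$ for $u$, $\xi$ for $w$,
and $*$ for the third vertex. Put $g(s_u)=\alpha(\varepsilon)$.
By Definition~\ref{configuration}(b), at most one such $u$ is marked.
So by (5) the cells $\beta(u)$ are distinct,
and the $s_u$ lie in distinct $\Sigma$-orbits.
We have defined a request; let $\beta(w)$ be a solution.
Then (4)--(6) continue to hold.
When all vertices are lifted, (4) and (6) say that $\beta$ is a realization
in $T'$ with $\pi\circ\beta=\alpha$.
\end{proof}

\section{Simple Boolean loops}

\begin{Construction}\label{limit}
Let $T_0=\{(X,X,X)\}$, the table of depth $d_0=0$.
Repeated application of Proposition~\ref{refinement} gives tables
$T_n$ of depths $d_0<d_1<d_2<\cdots$. Put
\[
\Gamma=\{t\in X^3\mid [t]_{d_n}\in T_n\text{ for all }n\ge0\},
\qquad U_n=[e]_{d_n}.
\]
The set $\Gamma$ is closed and $\Sigma$-invariant, and it contains $P$.

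It is also Latin. Indeed, let $x,y\in X$ and put
$Z_n=\{z\in X\mid[(x,y,z)]_{d_n}\in T_n\}$.
These sets are closed, and they are nonempty by Definition~\ref{table}(b).
By Proposition~\ref{refinement}(a), $Z_{n+1}\subseteq Z_n$,
and $Z_{n+1}$ lies in a single cell of depth $d_n$.
Hence $\bigcap_nZ_n$ consists of exactly one point.
The same argument applies to the other two pairs of coordinates.

By Remark~\ref{basic}(a), $\Gamma$ is the graph of a Boolean loop on $X$
with identity $e$. We denote this loop by $Q$.
\end{Construction}

\begin{Lemma}\label{solve}
Let $\alpha$ be a realization of a configuration in $T_n$.
For each marked vertex $v$ let $\gamma(v)\in\alpha(v)\smallsetminus U_n$
be given.
Then $\gamma$ extends to a realization in $\Gamma$
with $\gamma(v)\in\alpha(v)$ for every vertex $v$.
\end{Lemma}

\begin{proof}
If $v$ is marked and $m\ge n$, then $e\notin[\gamma(v)]_{d_m}$.
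Put $\alpha_n=\alpha$.
By induction, Proposition~\ref{refinement}(c) gives realizations
$\alpha_m$ in $T_m$, for $m>n$, such that
$\alpha_m(v)\subseteq\alpha_{m-1}(v)$ for all $v$
and $\alpha_m(v)=[\gamma(v)]_{d_m}$ for marked $v$.
Let $\gamma(v)$ be the unique point of $\bigcap_m\alpha_m(v)$.
\end{proof}

\begin{Lemma}\label{generate}
Every subloop of $Q$ that contains a nonempty open set is equal to $Q$.
\end{Lemma}

\begin{proof}
We first show that $U_n\subseteq U_{n+1}U_{n+1}$ for every $n$.
Let $z\in U_n$. If $z\in U_{n+1}$, write $z=ez$.
Otherwise consider the configuration that consists of a single edge,
with its third vertex marked.
By Proposition~\ref{refinement}(b),
$(U_{n+1},U_{n+1},[z]_{d_{n+1}})$ is a realization of it in $T_{n+1}$.
By Lemma~\ref{solve} there are $x,y\in U_{n+1}$ with $xy=z$.

Now suppose that a subloop $H$ contains an open set $W$, and let $x\in W$.
Then $H$ contains the neighbourhood $L_x^{-1}(W)$ of $e$,
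and hence some $U_n$.
By the preceding paragraph it contains $U_0=Q$.
\end{proof}

\begin{Lemma}\label{associator}
Let $x\in Q\smallsetminus U_n$ and $z\in[x]_{d_n}$.
Then there are $y,u\in Q$ such that $(xy)u=z(yu)$.
\end{Lemma}

\begin{proof}
Take seven vertices
$\mathsf{x},\mathsf{z},\mathsf{y},\mathsf{u},\mathsf{v},\mathsf{t},\mathsf{w}$,
mark $\mathsf{x}$ and $\mathsf{z}$, and take the edges
\[
(\mathsf{x},\mathsf{y},\mathsf{v}),\quad
(\mathsf{v},\mathsf{u},\mathsf{w}),\quad
(\mathsf{y},\mathsf{u},\mathsf{t}),\quad
(\mathsf{z},\mathsf{t},\mathsf{w}).
\]
The first and the last edge are disjoint,
and every other pair of edges has exactly one common vertex.
So this is a configuration.

Map $\mathsf{x},\mathsf{z},\mathsf{v},\mathsf{w}$ to $[x]_{d_n}$,
and $\mathsf{y},\mathsf{u},\mathsf{t}$ to $U_n$.
Each edge goes to $[(x,e,x)]_{d_n}$ or to $[(e,e,e)]_{d_n}$,
so this is a realization in $T_n$.
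Neither $x$ nor $z$ lies in $U_n$.
By Lemma~\ref{solve} there are $y,u,v,t,w\in Q$ with
$xy=v$, $vu=w$, $yu=t$ and $zt=w$.
\end{proof}

\begin{Theorem}\label{main}
Let $K$ be a Boolean loop that is a closed nowhere dense subspace of a
Cantor space $X$.
Let $\iota$ be a homeomorphism of $X$ that extends the inversion of $K$.
Then $X$ carries the structure of a Boolean loop $Q$ such that
\begin{itemize}
\item[(a)] $K$ is a subloop of $Q$, and $\iota$ is the inversion of $Q$;
\item[(b)] $Q$ has no proper open subloop;
\item[(c)] $Q$ is simple.
\end{itemize}
If $K$ is a Steiner loop and $\iota=\id$,
then $Q$ can be chosen to be a Steiner loop.
\end{Theorem}

\begin{proof}
Let $Q$ be the loop of Construction~\ref{limit}.
Assertion (a) holds because $P\subseteq\Gamma$,
and (b) follows from Lemma~\ref{generate}.

To prove (c), let $h$ be a homomorphism from $Q$ to a loop,
and let $N$ be its kernel, a subloop of $Q$.
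If $h$ is not injective, say $h(x_1)=h(x_2)$ with $x_1\ne x_2$,
then $x=x_1\backslash x_2$ lies in $N\smallsetminus\{e\}$.
Choose $n$ with $x\notin U_n$, and let $z\in[x]_{d_n}$.
Applying $h$ to the equation of Lemma~\ref{associator} we get
\[
h(y)h(u)=h(z)\bigl(h(y)h(u)\bigr),
\]
so $z\in N$. Thus $N$ contains the open set $[x]_{d_n}$.
By Lemma~\ref{generate}, $N=Q$.

For the last assertion take $\Sigma=S_3$ and use Remark~\ref{basic}(c).
\end{proof}

\begin{Corollary}\label{monster}
There is a simple Boolean loop $Q$, homeomorphic to the Cantor space,
in which every element other than $e$ generates a dense subloop.
Its only closed subloops are $\{e\}$ and $Q$.
In particular, it is not profinite.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{main} with $\iota$ as in Lemma~\ref{almost minimal}
and $K=\{e\}$, where $e$ is the fixed point of $\iota$.
By Remark~\ref{basic}(b), the subloop generated by $x$
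contains $\iota^k(x)$ for all $k\in\Z$.
\end{proof}

\begin{Corollary}\label{embedding}
Every metrizable Boolean loop $K$ is a closed subloop of an infinite simple
metrizable Boolean loop without proper open subloops.
If $K$ is a Steiner loop, the larger loop can be chosen to be a Steiner loop.
\end{Corollary}

\begin{proof}
Let $C$ be a Cantor space and let $c\in C$.
Then $X=K\times C$ is a Cantor space,
in which $K\times\{c\}$ is closed and nowhere dense.
Apply Theorem~\ref{main} with $\iota(x,y)=(x\backslash e,y)$.
\end{proof}

\section{Bol loops and Moufang loops}

To see how sharp the Steiner examples are,
we now consider identities that do force small open subloops.
The tool is the rearrangement argument of Dietzmann's lemma
(\cite[14.5.7]{Ro}), applied to an action on clopen sets.

\begin{Lemma}\label{Dietzmann}
Let $I$ and $Y$ be Boolean spaces.
Let $D=\{\delta_i\mid i\in I\}$ be a set of involutions of $Y$ such that
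$(i,y)\mapsto\delta_i(y)$ is continuous and
$\delta\delta'\delta\in D$ for all $\delta,\delta'\in D$.
Then every clopen subset of $Y$ has a finite orbit under the group
generated by $D$.
\end{Lemma}

\begin{proof}
Let $C\subseteq Y$ be clopen.
The set $\{(i,y)\mid\delta_i(y)\in C\}$ is clopen in $I\times Y$,
so it is a finite union of clopen rectangles.
Hence $\{\delta(C)\mid\delta\in D\}$ is finite, say with $r$ elements.
This applies to every clopen set.
So, by induction on $n$, the products of $n$ elements of $D$
take $C$ to only finitely many sets.

Consider a product $\varphi=\delta_1\cdots\delta_n$ of $n>r$ elements of $D$.
There are $j<k$ with $\delta_j(C)=\delta_k(C)$,
that is, $\delta_j\delta_k(C)=C$.
Using $\delta\delta'=(\delta\delta'\delta)\delta$,
move first $\delta_k$ and then $\delta_j$ to the right.
This gives $\varphi=\delta'_1\cdots\delta'_{n-2}\delta_j\delta_k$
with all $\delta'_i\in D$.
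Thus $\varphi(C)=\delta'_1\cdots\delta'_{n-2}(C)$.
So the products of length at most $r$ already give the whole orbit.
\end{proof}

A loop is a \textbf{left Bol loop} if it satisfies $L_xL_yL_x=L_{x(yx)}$;
a \textbf{right Bol loop} is the opposite of such a loop.
A \textbf{Moufang loop} is a loop that satisfies $(ax)(ya)=(a(xy))a$.
By Moufang's theorem (\cite[Chapter VII]{Br}),
any two elements of a Moufang loop generate a group.

\begin{Proposition}\label{Bol}
A Boolean left or right Bol loop $Q$ has small open subloops.
\end{Proposition}

\begin{proof}
We may assume that $Q$ is a left Bol loop.
Taking $y=e/x$ in the defining identity we get $L_x^{-1}=L_{e/x}$.
Hence $L_xL_y^{-1}L_x$ is a left translation for all $x,y$.
On $Y=Q\times\{0,1\}$ define
\[
\delta_x(w,0)=(L_x(w),1),\qquad \delta_x(w,1)=(L_x^{-1}(w),0).
\]
Then $\delta_x\delta_y\delta_x=\delta_z$, where $L_z=L_xL_y^{-1}L_x$.
Moreover, $\delta_e\delta_x$ acts on $Q\times\{0\}$ as $L_x$.
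By Lemma~\ref{Dietzmann}, the group $G$ generated by the left translations
has finite orbits on the clopen subsets of $Q$.

Let $C$ be a clopen neighbourhood of $e$.
The atoms of the finite Boolean algebra generated by its orbit
form a $G$-invariant clopen partition of $Q$.
Let $H\subseteq C$ be the block that contains $e$.
For each $x$, the set $L_x(H)$ is the block that contains $x$.
So $x\in H$ if and only if $L_x(H)$ meets $H$,
and in that case $L_x(H)=H$.
It follows that if two of $x,y,xy$ lie in $H$, then so does the third.
Thus $H$ is an open subloop.
\end{proof}

The next proof uses the classical Bol reflections of the $3$-net of a
Moufang loop (see \cite{HN}).
Its last step is the usual criterion for profiniteness in terms of
translations (see \cite{AGK}).

\begin{Proposition}\label{Moufang}
A Boolean Moufang loop $Q$ is profinite.
\end{Proposition}

\begin{proof}
Let $Y=\{(x,y,z)\in Q^3\mid(xy)z=e\}$.
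The entries of a point of $Y$ lie in a subgroup,
so $Y$ is invariant under cyclic permutations of the coordinates.
The fibers of the three coordinate maps $Y\to Q$ are called lines,
and they form three pencils.
A collineation is a permutation of $Y$ that permutes the lines
and permutes the pencils.
A reflection in a line $\ell$ is a collineation that fixes $\ell$ pointwise
and interchanges the two pencils that do not contain $\ell$.
Every line of these two pencils meets $\ell$.
Hence the product of two reflections in $\ell$ fixes all those lines,
and so is the identity.
Thus a reflection in $\ell$ is unique, and it is an involution.

For $a\in Q$ put
\[
\rho_a(x,y,z)=(ax^{-1}a,\ a^{-1}z^{-1},\ y^{-1}a^{-1}).
\]
This maps $Y$ to itself, because
$(a^{-1}z^{-1})(y^{-1}a^{-1})=a^{-1}(z^{-1}y^{-1})a^{-1}=a^{-1}xa^{-1}$.
It satisfies $\rho_a^2=\id$ and fixes every point with $x=a$.
So it is the reflection in the line $x=a$.
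Conjugating by the cyclic permutations we obtain reflections in all lines.
By uniqueness, the set $D$ of all reflections is invariant under conjugation
by collineations. Hence Lemma~\ref{Dietzmann} applies to $D$.

We have $\rho_a\rho_e(x,y,z)=(axa,\ a^{-1}y,\ za^{-1})$.
So, conjugating by the cyclic permutations again,
the group generated by $D$ contains elements that act on the first
coordinate as any given left or right translation.
Therefore the group $G$ generated by all translations of $Q$ has finite
orbits on the clopen subsets of $Q$.

It follows that every clopen set is a union of blocks of a finite
$G$-invariant clopen partition.
Such a partition is compatible with the multiplication,
and the translations induce permutations of its blocks.
So the blocks form a finite quotient loop of $Q$.
These quotients separate the points of $Q$,
and by compactness $Q$ is their inverse limit.
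\end{proof}

\section{Examples}

Proposition~\ref{Moufang} does not extend to Bol loops.

\begin{Example}\label{Bol example}
There is a Boolean left Bol loop that is not profinite,
although it has an open normal abelian subgroup of index $4$.

Let $Z=\F_2^{\Z}$, let $A=\F_2^2$,
and let $\chi\colon A\to\F_2$ be a linear form with kernel $\{0,u\}$,
where $u\ne0$.
Let $\tau_0$ and $\tau_u$ be the involutions of $Z$ induced by the maps
$i\mapsto-i$ and $i\mapsto1-i$ of $\Z$.
Put $\tau_a=\id$ if $\chi(a)=1$.
On $Q=A\times Z$ define
\[
(a,x)(b,y)=\bigl(a+b,\ \tau_a^{\chi(b)}(x)+y\bigr).
\]
This is a Boolean loop with identity $(0,0)$,
and $\{0\}\times Z$ is the kernel of the projection onto $A$.

The map $L_{(a,x)}L_{(c,w)}L_{(a,x)}$ sends $(b,y)$ to
\[
\bigl(c+b,\ \tau_a^{\chi(b)}(x')+\tau_c^{\chi(b)}(w')+y\bigr),
\quad\text{where }
x'=x+\tau_a^{\chi(a+c)}(x),\quad w'=\tau_c^{\chi(a)}(w).
\]
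Now $x'=0$ unless $\chi(a)=0$ and $\chi(c)=1$.
In that case $\tau_c=\id$ and $x'=x+\tau_a(x)$.
So $x'$ is always fixed by both $\tau_a$ and $\tau_c$,
and the above map is the left translation by $(c,x'+w')$.
Evaluating it at the identity we obtain the left Bol identity.

Let $h$ be a continuous homomorphism from $Q$ to a finite loop.
Then $N=\{x\in Z\mid h(0,x)=h(0,0)\}$ is an open subgroup of $Z$.
As $(a,x)=(a,0)(0,x)$, we have $h(a,x)=h(a,0)$ if and only if $x\in N$.
Multiplying on the right by $(b,0)$, with $\chi(b)=1$,
we find that $\tau_a(N)\subseteq N$ for every $a$.
So $N$ is invariant under the shifts $\tau_0\tau_u$ and $\tau_u\tau_0$.
Being open, $N$ contains all sequences that vanish on some fixed finite
interval. Hence it contains all sequences of finite support.
As $N$ is closed, $N=Z$.
Thus $h$ factors through $A$, and $Q$ is not profinite.
\end{Example}

Phillips and Vojt\v{e}chovsk\'y \cite{PV} show that there are exactly
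fourteen varieties of loops of Bol--Moufang type.
Three of them consist of Moufang loops:
groups, extra loops, and all Moufang loops.
Two are the left and the right Bol loops.
Each of the other nine is defined by one of the following identities:
\begin{gather*}
x(y(yz))=((xy)y)z,\qquad (xx)(yz)=(x(xy))z,\\
x((yz)z)=(xy)(zz),\\
x(xy)=(xx)y,\qquad x(yy)=(xy)y,\qquad x(yx)=(xy)x,\\
(xx)(yz)=((xx)y)z,\qquad x((yy)z)=(x(yy))z,\\
x(y(zz))=(xy)(zz).
\end{gather*}

\begin{Corollary}\label{classification}
Let $\mathcal V$ be a variety of loops of Bol--Moufang type.
\begin{itemize}
\item[(a)] If $\mathcal V$ consists of Moufang loops,
then every Boolean loop in $\mathcal V$ is profinite.
\item[(b)] If $\mathcal V$ is the variety of left or of right Bol loops,
then every Boolean loop in $\mathcal V$ has small open subloops,
but some are not profinite.
\item[(c)] In the remaining nine cases $\mathcal V$ contains an infinite
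simple Boolean loop without proper open subloops.
\end{itemize}
\end{Corollary}

\begin{proof}
Assertion (a) is Proposition~\ref{Moufang}.
Assertion (b) follows from Proposition~\ref{Bol},
together with the loop of Example~\ref{Bol example} and its opposite.
A Steiner loop satisfies $xx=e$, $xy=yx$ and $x(xy)=y$,
and hence all nine identities above.
So (c) follows from Corollary~\ref{embedding}, with $K=\{e\}$.
\end{proof}

\end{document}
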